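\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rk}[defi]{Remark}
\newtheorem{nota}[defi]{Notation}
\theoremstyle{plain}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\title[Twisted cubics and the minimal resolution conjecture]{Twisted cubics and the minimal resolution conjecture on the cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Casanellas' theorem on the minimal free resolutions of general sets of points on a smooth cubic surface $X\subset\PP^3$. The proof consists of placing the points on a union of twisted cubics. It uses no liaison, and it works for any number of points and in any characteristic.
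\end{abstract}
\maketitle

\section{Introduction}

Lorenzini \cite{Lor} conjectured that the graded Betti numbers of general points in $\PP^n$ are as small as their Hilbert function allows. Musta\c{t}\u{a} \cite{Mus} extended this Minimal Resolution Conjecture to points on an embedded projective variety $X$ (see also \cite{FMP}). The case of a smooth quadric surface is due to Giuffrida, Maggioni and Ragusa \cite{GMR}.

On a smooth cubic surface, Casanellas \cite[Theorem 3.2]{Cas} determined the resolutions for four infinite sequences of cardinalities, denoted $m(a)$, $n(a)$, $o(a)$ and $p(a)$. Her proof carries a resolution around a cycle of four Gorenstein links and decides which terms cancel in each mapping cone. Migliore and Patnott \cite{MP} and Mir\'o-Roig and Pons-Llopis \cite{MRP1,MRP2} extended the result to the other cardinalities and to singular surfaces, again by liaison. Casanellas and Hartshorne \cite{CH} gave another proof for the sequence $m(a)$, using Ulrich bundles.

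Our aim is to prove Casanellas' theorem by a direct argument (see Theorem \ref{MRC}). The resolutions are the known ones, and our contribution is the proof. Put $M=\Omega_{\PP^3}(1)|_X$. One has to show that no nonzero section of $M(a)$ vanishes at $n(a)$ general points, and that no nonzero section of $(\wedge^2M)(a)$ vanishes at $m(a)$ general points. For $a\geq2$, the linear system $|\OO_X(a)|$ contains a union of $a$ twisted cubics, and $M$ restricts to $\OO_{\PP^1}(-1)^3$ on each of them. If we put the points on these curves, a section through the points has to vanish on the curves one after another, because a nonzero binary form of degree $d$ has at most $d$ zeros. The number of points that this takes is exactly $n(a)$, respectively $m(a)$.

The tools come from earlier work. The description of Betti numbers by sections of twists of $\wedge^iM$ is taken from \cite{FMP}. The reduction to a few critical cardinalities appears in \cite{Mus}, \cite{MP} and \cite[\S2]{BMMN}. Specializing points to a divisor and then removing the divisor is Hirschowitz's \emph{m\'ethode d'Horace} \cite{Hir}, which was applied to resolutions of points in $\PP^n$ in \cite{HS}; only its most elementary form is needed here. Twisted cubics are also subtracted one at a time from a divisor class in \cite{CH}, in order to construct Ulrich bundles.

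Section 2 recalls the conjecture and its relation to the bundle $M$. Section 3 contains the theorem and its proof.

\section{Preliminaries}

We work over an algebraically closed field $k$ of any characteristic. Let $R=k[x_0,\dots,x_3]$ and $V=R_1$. We fix a smooth cubic surface $X\subset\PP^3$ with equation $f$ and hyperplane class $H$, and we put $R_X=R/(f)=H^0_*(\OO_X)$. For $t\geq0$ the dimension of $(R_X)_t$ is
$$P(t)=\tfrac32t(t+1)+1 .$$
A finite set $Z\subset X$ has a homogeneous ideal $I_Z\subset R$ and an ideal sheaf $\JJ_{Z,X}\subset\OO_X$. We write $I_{Z,X}=I_Z/(f)$. All resolutions are graded and taken over $R$.

A property holds for $z$ \emph{general} points if it holds on a dense open subset of $X^z$. The Betti numbers defined below are constant on such a subset. The projections $X^{z'}\ra X^z$, for $z\leq z'$, are open and surjective. Hence a general set can be enlarged to a general set of any given larger size, and all subsets of a general set may be assumed general. Since $X$ is integral, a general point imposes one condition on any nonzero subspace of $(R_X)_t$. For a set $Z$ of $z$ general points this gives (cf. \cite[Proposition 1.1]{FMP})
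\begin{equation}\label{hilb}
\dim (I_{Z,X})_t=\max\{P(t)-z,0\}\qquad\text{for all }t\geq0 .
\end{equation}

\begin{defi}
Let $F_\bullet$ be the minimal free resolution of $R/I_Z$. The \emph{Betti number} $b_{i,j}(Z)$ is the multiplicity of $R(-i-j)$ in $F_i$.
\end{defi}

\noindent\textbf{Minimal Resolution Conjecture on $X$} (\cite{Mus}, \cite{FMP}). Let $Z$ be a set of $z$ general points on $X$, where $P(a-1)\leq z<P(a)$ and $a\geq \operatorname{reg}(X)+1=4$. Then
\begin{equation}\label{mrc}
b_{i+1,a-1}(Z)\,b_{i,a}(Z)=0\qquad\text{for all }i .
\end{equation}

\begin{rk}\label{two}
The theorem in \cite{Cas} also mentions the values $a=1,2,3$, so we shall examine \eqref{mrc} for every $z\geq1$. The value $z=2$ needs care. Two points are a complete intersection of type $(1,1,2)$, and the Koszul complex gives $b_{2,0}=b_{1,1}=1$. So \eqref{mrc}, taken literally, is false for $z=2$. For this value the conjecture has to be read on the line spanned by the points, where their ideal is principal and it holds trivially.
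\end{rk}

Let $M$ be the rank $3$ bundle on $X$ defined by the evaluation sequence
\begin{equation}\label{euler}
0\ra M\ra V\otimes\OO_X\ra\OO_X(1)\ra0 .
\end{equation}
We write $\wedge^iM(a)$ for $(\wedge^iM)\otimes\OO_X(a)$.

\begin{lema}[cf. {\cite[Proposition 1.6]{FMP}}]\label{koszul}
Let $Z\subset X$ be a finite set and $I=I_{Z,X}$. If $I_{a-1}=0$, then for $i=1,2$
$$\Tor^R_i(I,k)_{a+i}\cong H^0(\wedge^iM(a)\otimes\JJ_{Z,X}).$$
\end{lema}

\begin{proof}
The left side is the middle homology of the Koszul complex
$$0=\wedge^{i+1}V\otimes I_{a-1}\ra\wedge^iV\otimes I_a\ra\wedge^{i-1}V\otimes I_{a+1}.$$
By \eqref{euler}, the subbundle $\wedge^iM\subset\wedge^iV\otimes\OO_X$ is the kernel of the Koszul map to $\wedge^{i-1}V\otimes\OO_X(1)$. So the sections of $\wedge^iM(a)$ are the Koszul cycles in $\wedge^iV\otimes(R_X)_a$. Such a section vanishes on $Z$ exactly when it lies in $\wedge^iV\otimes I_a$.
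\end{proof}

\section{The Minimal Resolution Conjecture on a smooth cubic surface}

\begin{nota}
We write $x_+=\max\{x,0\}$, and $Z_z$ stands for a set of $z$ general points on $X$. As in \cite{Cas},
\begin{align*}
m(a)&=\tfrac32a(a-1)+a, & o(a)&=m(a)+1,\\
n(a)&=\tfrac32a(a-1)+2a, & p(a)&=n(a)+1 .
\end{align*}
\end{nota}

\begin{teo}\label{MRC}
Let $X\subset\PP^3$ be a smooth cubic surface, let $a\geq3$, and let $P(a-1)\leq z<P(a)$. Write $m=m(a)$ and $n=n(a)$. The minimal free resolution of $I_{Z_z}$ is
\begin{equation}\label{res}
0\ra G_2\ra G_1\ra G_0\oplus R(-3)\ra I_{Z_z}\ra0,
\end{equation}
where
\begin{align*}
G_0&=R(-a)^{P(a)-z}\oplus R(-a-1)^{3(z-n)_+},\\
G_1&=R(-a-1)^{3(n-z)_+}\oplus R(-a-2)^{3(z-m)_+},\\
G_2&=R(-a-2)^{3(m-z)_+}\oplus R(-a-3)^{z-P(a-1)}.
\end{align*}
In particular, for $a\geq3$ the following resolutions are minimal:
{\small
\begin{gather*}
0\ra R(-a-3)^{a-1}\ra R(-a-1)^{3a}\ra R(-a)^{2a+1}\oplus R(-3)\ra I_{Z_{m(a)}}\ra0,\\[2mm]
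0\ra R(-a-3)^{2a-1}\ra R(-a-2)^{3a}\ra R(-a)^{a+1}\oplus R(-3)\ra I_{Z_{n(a)}}\ra0,\\[2mm]
0\ra R(-a-3)^{a}\ra
\begin{matrix}R(-a-1)^{3a-3}\\ \oplus\ R(-a-2)^3\end{matrix}
\ra R(-a)^{2a}\oplus R(-3)\ra I_{Z_{o(a)}}\ra0,\\[2mm]
0\ra R(-a-3)^{2a}\ra R(-a-2)^{3a+3}\ra
\begin{matrix}R(-a)^{a}\oplus R(-3)\\ \oplus\ R(-a-1)^3\end{matrix}
\ra I_{Z_{p(a)}}\ra0.
\end{gather*}}%
Moreover, \eqref{mrc} holds for every positive $z\neq2$. Thus the Minimal Resolution Conjecture holds for $m(a)$, $n(a)$, $o(a)$ and $p(a)$ for all $a\geq1$, with two points understood as in Remark \ref{two}.
\end{teo}

The theorem rests on one vanishing statement.

\begin{prop}\label{vanishing}
Let $a\geq2$, and put $z_1=n(a)$ and $z_2=m(a)$. For $i=1,2$, no nonzero section of $\wedge^iM(a)$ vanishes at $z_i$ general points of $X$.
\end{prop}

We first deduce the theorem and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{MRC}]
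For the moment we allow any $a\geq2$. Put $Z=Z_z$, $I=I_{Z,X}$ and $s=z-P(a-1)$. By \eqref{hilb}, $I$ is zero in degrees below $a$, and the Hilbert function of $R/I_Z$ is constant from degree $a$ on. As $R/I_Z$ is Cohen--Macaulay of dimension one, it has projective dimension $3$ and regularity at most $a$. The ring $R_X$ has projective dimension $1$ and regularity $2$. The sequence $0\ra I\ra R_X\ra R/I_Z\ra0$ then shows that $I$ has projective dimension at most $2$ and regularity at most $a+1$. So its minimal free resolution has the form
$$0\ra G_2\ra G_1\ra G_0\ra I\ra0,\quad G_i=R(-a-i)^{\alpha_i}\oplus R(-a-i-1)^{\beta_i}.$$
By \eqref{hilb}, the dimensions of $I_a,\dots,I_{a+3}$ are
$$3a-s,\quad 6a+3-s,\quad 9a+9-s,\quad 12a+18-s .$$
Multiplying the Hilbert series of $I$ by $(1-T)^4$, we read off $\alpha_0=3a-s=P(a)-z$, $\beta_2=s$, and
\begin{equation}\label{diff}
\begin{aligned}
\alpha_1-\beta_0&=3(2a-1-s)=3(z_1-z),\\
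\alpha_2-\beta_1&=3(a-1-s)=3(z_2-z).
\end{aligned}
\end{equation}

Let $i\in\{1,2\}$. By Lemma \ref{koszul}, $\alpha_i$ is the dimension of the space of sections of $\wedge^iM(a)$ that vanish on $Z$. If $z\geq z_i$, this space is zero by Proposition \ref{vanishing}. If $z<z_i$, it becomes zero after we add $z_i-z$ general points to $Z$. Each point imposes at most three conditions, because $\wedge^iM$ has rank $3$. In both cases $\alpha_i\leq3(z_i-z)_+$. Since $\alpha_i,\beta_{i-1}\geq0$, the equations \eqref{diff} force
$$\alpha_i=3(z_i-z)_+,\qquad\beta_{i-1}=3(z-z_i)_+ .$$
So the modules $G_i$ are those in the statement.

The horseshoe lemma, applied to $0\ra R(-3)\xrightarrow{f}I_Z\ra I\ra0$, now gives the free resolution \eqref{res}. The only new component of its differentials is a map $G_1\ra R(-3)$. If $a\geq3$, the generators of $G_1$ have degree at least $4$, so \eqref{res} is minimal, and \eqref{mrc} follows from $\alpha_1\beta_0=\alpha_2\beta_1=0$. The four displayed resolutions are the cases $s=a-1$, $2a-1$, $a$ and $2a$.

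It remains to check \eqref{mrc} for $a\leq2$. Only $i=1,2$ matter.

\smallskip
\emph{The case $a=1$.} One point has a linear resolution. The ideal of three general points contains only one linear form up to scalars, so $b_{2,0}=b_{3,0}=0$.

\smallskip
\emph{The case $a=2$}, that is, $4\leq z\leq9$. The minimal resolution of $I_Z$ is a direct summand of \eqref{res}. This gives \eqref{mrc} for $i=2$, and also for $i=1$ if $z\geq n(2)=7$, since then $\alpha_1=0$. If $z\leq6$, then $\beta_0=0$, so $I_Z$ is generated by quadrics and $f$. To get $b_{1,2}=0$ we need $f\in V\cdot(I_Z)_2$. The space
$$H^0(M(2))=\Big\{\sum x_j\otimes q_j\in V\otimes R_2\ :\ \sum x_jq_j\in kf\Big\}$$
has dimension $40-19=3\cdot7$. By Proposition \ref{vanishing}, it maps isomorphically onto the sum of the fibres of $M(2)$ at seven general points. Hence it is spanned by sections that vanish at six of the seven points. As $f\in V\cdot R_2$, one of these sections has $\sum x_jq_j=f$. Thus $f\in V\cdot(I_Z)_2$ for every subset $Z$ of those six points, and these subsets are general.
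\end{proof}

For Proposition \ref{vanishing} we need two classical facts about twisted cubics.

\begin{lema}\label{cubics}
\begin{enumerate}
\item[(i)] Every twisted cubic $\Gamma\subset X$ satisfies $\Gamma^2=1$ and $\wedge^iM|_\Gamma\cong\OO_{\PP^1}(-i)^3$ for $i=1,2$.
\item[(ii)] For every $a\geq2$ there are distinct twisted cubics $\Gamma_1,\dots,\Gamma_a\subset X$ with $\Gamma_1+\dots+\Gamma_a\sim aH$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) Since $K_X=-H$, adjunction gives $\Gamma^2=1$. The map $V\ra H^0(\OO_\Gamma(H))=H^0(\OO_{\PP^1}(3))$ is bijective. So by \eqref{euler} the bundle $M|_\Gamma$, of rank $3$ and degree $-3$, has no nonzero sections. It is a sum of line bundles, and therefore it is $\OO_{\PP^1}(-1)^3$. Its second exterior power is $\OO_{\PP^1}(-2)^3$.

(ii) The surface $X$ is the blow-up of $\PP^2$ at six points $p_1,\dots,p_6$, no three on a line and not all on a conic (see \cite[\S24]{Man}, \cite[V.4]{Har}). Let $\ell$ be the pull-back of a line, $e_1,\dots,e_6$ the exceptional classes, and $e=\sum e_j$, so that $H=3\ell-e$. Any six disjoint lines on $X$ are the exceptional curves of such a blow-up \cite[V.4.10]{Har}. We apply this to the six lines $2\ell-e+e_j$, which come from the conics through five of the points. The pull-back $\ell'$ of a line from this second plane satisfies $H=3\ell'-(12\ell-5e)$, so $\ell'=5\ell-2e$. Put
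$$c=2\ell-e_1-e_2-e_3,\qquad c'=2\ell-e_4-e_5-e_6 .$$
Each of the classes $\ell,\ell',c,c'$ has degree $3$ and contains infinitely many smooth rational curves: take general lines in the two planes, and general conics through $p_1,p_2,p_3$ or through $p_4,p_5,p_6$. A smooth rational curve of degree $3$ in $\PP^3$ is a twisted cubic. Finally,
$$2H=\ell+\ell',\qquad 3H=c+c'+\ell',$$
and every $a\geq2$ is a sum of $2$'s and $3$'s.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
Put $E=\wedge^iM$. By \eqref{euler} we have $H^0(M)=0$. Since $\wedge^2M\subset V\otimes M$, it follows that $H^0(E)=0$. Injectivity of the evaluation map from $H^0(E(a))$ to the fibres at $z_i$ points is an open condition on the points, so it suffices to find one set of $z_i$ points with this property.

Take $\Gamma_1,\dots,\Gamma_a$ as in Lemma \ref{cubics}(ii). Let $D_0=0$ and, for $1\leq j\leq a$,
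$$D_j=\Gamma_1+\dots+\Gamma_j,\qquad d_j=D_j\cdot\Gamma_j\geq1 .$$
Choose a set $W_j$ of $d_j-i+1\geq0$ points of $\Gamma_j$ that lie on none of the other curves. We have
$$2\sum_jd_j=D_a^2+\sum_j\Gamma_j^2=3a^2+a=2n(a),$$
so $W_1\cup\dots\cup W_a$ consists of $n(a)-(i-1)a=z_i$ points.

We show by induction on $j$ that a section $\sigma$ of $E(D_j)$ vanishing on $W_1\cup\dots\cup W_j$ is zero. For $j=0$ this says $H^0(E)=0$. For $j\geq1$, Lemma \ref{cubics}(i) gives
$$E(D_j)|_{\Gamma_j}\cong\OO_{\PP^1}(d_j-i)^3 .$$
The restriction of $\sigma$ to $\Gamma_j$ vanishes at $d_j-i+1$ points, so it is zero. Hence $\sigma$ comes from a section of $E(D_j-\Gamma_j)=E(D_{j-1})$. That section still vanishes on $W_1\cup\dots\cup W_{j-1}$, because these points are not on $\Gamma_j$. By induction it is zero. Since $E(D_a)\cong E(a)$, the case $j=a$ proves the proposition.
\end{proof}

\end{document}
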